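\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\biboptions{numbers,sort&compress}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\begin{frontmatter}
\title{The matrix modified Korteweg-de Vries equation: Riemann-Hilbert approach and the closure of the multi-soliton solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The focusing matrix modified Korteweg-de Vries equation with a $p\times q$ potential has an explicit $N$-soliton formula, which comes from a Riemann-Hilbert problem without reflection. We determine all limits of this formula with bounded $L^2$ norm. A potential $Q_0\in L^2$ with scattering coefficient $b$ is a weak limit of multi-solitons of mass at most $M_0$ if and only if
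$\|Q_0\|_2^2+\frac2\pi\int\log\det(I+|b|)\,d\lambda\le M_0$.
When the eigenvalues are prescribed and the norming vectors are free, the set of limits is given by one inequality between measures. It follows that every solution with data in $H^s$, $s>1/2$, is a locally uniform limit of multi-solitons, with no assumption on its spectrum. A Schwartz solution is approximated by $N$ solitons to every order in $1/N$ on the region $|x|+|t|\le N^{1-\delta}$, and the exponent $1$ is optimal. Condensing eigenvalues, sech profiles and symmetric potential matrices are treated as examples.
\end{abstract}

\begin{keyword}
Matrix modified Korteweg-de Vries equation \sep Riemann-Hilbert approach \sep Multi-soliton solutions \sep Limits of solitons \sep Blaschke-Potapov products.
\end{keyword}
\end{frontmatter}

\tableofcontents

\section{Introduction}

Multi-solitons are the most explicit solutions of an integrable equation. They can be obtained by inverse scattering, by Darboux transformations or from a Riemann-Hilbert (RH) problem \cite{ZS,BC,TU}. In each method the reflection is set to zero, and what remains is linear algebra. The purpose of this work is to find out exactly which solutions can be reached from these special ones when the number of solitons grows.

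We study the focusing matrix modified Korteweg-de Vries (mmKdV) equation \cite{AF,TW}
\begin{equation}\label{mmkdv}
Q_t+Q_{xxx}+3\,(Q_xQ^\dagger Q+QQ^\dagger Q_x)=0,
\end{equation}
where $Q(x,t)$ is a complex $p\times q$ matrix. Its \emph{mass} is $\|Q\|_2^2=\int\tr Q^\dagger Q\,dx$. Put $n=p+q$, $\sigma=\diag(I_p,-I_q)$ and $\theta(\zeta)=\zeta x+4\zeta^3t$. Take distinct points $\zeta_1,\dots,\zeta_N$ in the upper half-plane $\CC^+$ and nonzero vectors $\vartheta_{j,0}\in\CC^n$. Xun, Tian and Yang \cite{XTY} derived from an RH problem the solutions
\begin{equation}\label{formula}
\begin{gathered}
Q=-2i\sum_{k,j=1}^N(M^{-1})_{kj}\,u_kv_j^\dagger,\qquad
M_{kj}=\frac{\vartheta_k^\dagger\vartheta_j}{\zeta_j-\zeta_k^*},\\
\vartheta_j=\begin{pmatrix}u_j\\ v_j\end{pmatrix}=e^{-i\theta(\zeta_j)\sigma}\vartheta_{j,0},
\qquad u_j\in\CC^p,\quad v_j\in\CC^q .
\end{gathered}
\end{equation}
We call \eqref{formula} a \emph{multi-soliton with eigenvalues} $\zeta_j$ if all $u_j$ and $v_j$ are nonzero. Otherwise it reduces to the same formula with a smaller $N$. We allow $N=0$. The formula of \cite{XTY} for the defocusing sign gives singular solutions and is not considered here. Other exact solutions of matrix mKdV equations can be found in \cite{TW,CLS,CZLW,YTL}.

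Limits $N\to\infty$ have been studied mainly for scalar equations. Marchenko \cite{Mar}, Lundina and Marchenko \cite{LM}, and Boutet de Monvel and Marchenko \cite{BdMM} used closures of reflectionless potentials to solve Cauchy problems with non-decaying data; see also \cite{GKZ}. Soliton gases arise when the eigenvalues fill curves in $\CC^+$, and then the mass diverges \cite{GGJMM,GJZZ}. Multi-solitons also approximate special profiles in the semiclassical limit \cite{KMM}. For fixed $N$, the manifold of multi-solitons is described in \cite{KT}.

The results closest to ours concern the nonlinear Schr\"odinger equation, whose spectral problem is our case $p=q=1$. Bilman and Buckingham \cite{BB} showed that rescaled multiple-pole solitons converge to rogue waves of infinite order \cite{BLM}, and Bilman and Miller \cite{BM} proved that these lie in $L^2$. Gkogkou, Mazzuca and McLaughlin \cite{GMM} chose the norming constants that maximize the amplitude. They obtained a Painlev\'e III limit when the rescaled eigenvalues coalesce, and a Painlev\'e V limit when they spread uniformly along a real segment. These works identify particular limits of particular sequences. To our knowledge the set of all limits of bounded mass has not been determined, even for $p=q=1$.

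We determine it for all $p$ and $q$. Let $a$ and $b$ be the upper left and lower left blocks of the scattering matrix of $Q_0\in L^2$, and let $|b|=(b^\dagger b)^{1/2}$. Our results are as follows.
\begin{enumerate}[(1)]
\item The least mass with which multi-solitons can converge weakly to $Q_0$ is
\begin{equation}\label{cost}
\cM(Q_0)=\|Q_0\|_2^2+\frac2\pi\int_\R\log\det\bigl(I+|b(\lambda)|\bigr)\,d\lambda .
\end{equation}
If it is finite, it is attained by a sequence which converges locally uniformly in $(x,t)$ to the solution with data $Q_0$. It is finite for all data in $H^s$ with $s>1/2$, but not for all data in $H^{1/2}$ (Theorem \ref{thm:mass}).
\item Prescribe eigenvalue sets $Z_k$ whose measures $\sum_{\zeta\in Z_k}2\im\zeta\,\delta_\zeta$ are bounded and converge to $\nu$. As the norming vectors vary, the limits are exactly the potentials with $\nu_{Q_0}\le\nu$. Here $\nu_{Q_0}$ is an explicit measure, whose density on $\R$ is $\frac1\pi\tr\artanh|b|$ (Theorem \ref{thm:limits}).
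\item There is an explicit error bound in terms of $N$. For Schwartz data the error is smaller than every power of $1/N$ on $|x|+|t|\le N^{1-\delta}$. Approximation in $L^1$ on intervals much longer than $N$ is impossible unless $b=0$ (Theorems \ref{thm:rate} and \ref{thm:window}).
\end{enumerate}
Thus the reflectionless formula \eqref{formula} generates the solutions with reflection as well. Multiple eigenvalues, infinitely many eigenvalues and spectral singularities are all allowed.

The main step is an extremal problem. We multiply the solution of the RH problem by a block diagonal analytic factor so that it becomes a contraction, and we find the factor with the largest determinant. The other tools are classical. They are the dressing action \cite{ZS,SW,TU}, Blaschke-Potapov products \cite{Pot}, matrix spectral factorization \cite{WM}, Kato's smoothing identity \cite{Kato} and block Gauss quadrature \cite{GM}. The idea of describing limits of solitons by measures is due to Marchenko \cite{Mar}.

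The paper is arranged as follows. Section 2 gives the spectral analysis for square integrable potentials. Section 3 solves the extremal problem. Section 4 constructs the evolution in $x$ and $t$. Section 5 proves the main theorems, Section 6 contains special examples, and Section 7 concludes.

\section{Spectral analysis}

We write $\|\cdot\|$ for the operator norm of a matrix and $\|\cdot\|_F$ for the Frobenius norm. Norms in $L^r$ are built from the latter. Blocks $F_{11},F_{12},F_{21},F_{22}$ refer to $\CC^n=\CC^p\oplus\CC^q$. Convergence of analytic functions is locally uniform.

\subsection{Lax pair and eigenfunctions}

Eq. \eqref{mmkdv} is the compatibility condition of
\begin{equation}\label{lax}
\Phi_x=(-i\zeta\sigma+U)\Phi,\qquad \Phi_t=(-4i\zeta^3\sigma+V)\Phi,\qquad
U=\begin{pmatrix}0&Q\\-Q^\dagger&0\end{pmatrix},
\end{equation}
where $V=4\zeta^2U-2i\zeta(U^2+U_x)\sigma+2U^3-U_{xx}+U_xU-UU_x$. Both coefficient matrices are skew-Hermitian for real $\zeta$. The function $F=\Phi e^{i\theta\sigma}$ satisfies
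\begin{equation}\label{ode}
F_x=-i\zeta[\sigma,F]+UF .
\end{equation}

\begin{lem}\label{lem:jost}
Let $Q\in L^2(\R)$ and $\zeta\in\CC^+$. Eq. \eqref{ode} has a unique solution $\Gamma=(\Psi_-,\Psi_+)$ with
\[
\Psi_-\to\begin{pmatrix}I_p\\0\end{pmatrix}\ \ (x\to-\infty),\qquad
\Psi_+\to\begin{pmatrix}0\\I_q\end{pmatrix}\ \ (x\to+\infty).
\]
It is analytic in $\zeta$, $\|\Psi_\pm\|\le1$, and $\Gamma(x,iy)\to I$ as $y\to\infty$. As $x\to+\infty$ it tends to a matrix $\diag(a(\zeta),I_q)$, and
\begin{equation}\label{afacts}
\det\Gamma=\det a,\qquad \lim_{y\to\infty}y\,(I-a(iy))=\frac12\int QQ^\dagger dx .
\end{equation}
Every solution $F$ of \eqref{ode} which is bounded on $\R$ has the form
\[
F=\Gamma\,\diag\bigl(F_{11}(-\infty),F_{22}(+\infty)\bigr).
\]
\end{lem}

\begin{proof}
Let $\eta=\im\zeta$, and let $f=F_{11}$ and $g=F_{21}$. Then $f_x=Qg$ and $g_x=2i\zeta g-Q^\dagger f$. The function $e^{2i\zeta x}$ is unbounded at $-\infty$. So the solutions bounded near $-\infty$ are the bounded solutions of
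\[
g(x)=-\int_{-\infty}^xe^{2i\zeta(x-x')}(Q^\dagger f)(x')\,dx',\qquad
f(x)=f(-\infty)+\int_{-\infty}^xQg\,dx' .
\]
By Young's inequality, the map $f\mapsto\int_{-\infty}^x Qg$ on bounded functions on $(-\infty,x_0]$ has norm at most $\|Q\|_{L^2(-\infty,x_0)}^2/(2\eta)$. This is less than $1$ for suitable $x_0$. Hence there is exactly one such solution for each value of $f(-\infty)$, and it is analytic in $\zeta$. The value $I_p$ gives $\Psi_-$.

Since $(\Psi_-^\dagger\Psi_-)_x=-4\eta\,g^\dagger g$, we have $\|\Psi_-\|\le1$. The integral equations now give
\begin{equation}\label{fg}
\|g\|_r\le\frac{\|Q\|_r}{2\eta},\qquad \|g\|_\infty\le\frac{\|Q\|_2}{2\sqrt\eta},\qquad
\|f-I\|_\infty\le\frac{\|Q\|_2^2}{2\eta}.
\end{equation}
They also show that $g\to0$ and $f\to a:=I+\int Qg$ as $x\to+\infty$. For $\zeta=iy$ and $y\to\infty$ we have $2yg\to-Q^\dagger$ in $L^2$, which gives the limit in \eqref{afacts}. The last $q$ columns are treated in the same way from $+\infty$. Finally, $\det\Gamma$ is independent of $x$ because $\tr U=0$.
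\end{proof}

\subsection{Contractive analytic functions}

Let $\cS^n$ be the set of analytic $n\times n$ matrix functions $P$ on $\CC^+$ with $\|P\|\le1$ and $P(iy)=I+O(1/y)$ as $y\to\infty$. It contains the finite Blaschke-Potapov products, which we call \emph{finite products}:
\begin{equation}\label{BP}
\prod_{j=1}^N\bigl(I+(\beta_{w_j}-1)\Pi_j\bigr),\qquad \beta_w(\zeta)=\frac{\zeta-w}{\zeta-w^*}.
\end{equation}
Here the $\Pi_j$ are orthogonal projectors of rank one. The points $w_j\in\CC^+$ are the \emph{zeros} of the product. The next two lemmas collect classical facts in the form that we need.

\begin{lem}\label{lem:schur}
\begin{enumerate}[(a)]
\item The formulas
\begin{equation}\label{cayley}
P=(I-W)(I+W)^{-1},\qquad W(\zeta)=\frac i2\int_\R\frac{d\mu(\lambda)}{\zeta-\lambda}
\end{equation}
give a bijection between $\cS^n$ and the finite positive semidefinite matrix measures $\mu$. Moreover $K(P):=\lim_{y\to\infty}y(I-P(iy))=\mu(\R)$. With $m(P):=\tr K(P)$ we have $\|I-P(\zeta)\|\le m(P)/\im\zeta$ and
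\[
K(P_1P_2)=K(P_1)+K(P_2),\qquad m(\det P)=m(P).
\]
\item Each set $\{P:m(P)\le m\}$ is compact. If $P_k\to P$ and $m(P_k)\to m(P)$, then $K(P_k)\to K(P)$.
\item Every $P\in\cS^n$ is a limit of finite products $P_k$ with distinct zeros and $m(P_k)=m(P)$.
\item Let $F$ be analytic on $\CC^+$ with $\|F\|\le1$ and $1-|\det F(iy)|=O(1/y)$. Then $F\Omega^\dagger\in\cS^n$ for a constant unitary matrix $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $P(\zeta)v=-v$ at one point, the same holds everywhere by the maximum principle, and so $v=0$. Hence $W=(I-P)(I+P)^{-1}$ is analytic, with $W+W^\dagger\ge0$ and $W(iy)=O(1/y)$. The Herglotz representation \cite{GT} gives \eqref{cayley}, and the converse is immediate. The other claims follow from $I-P=2W(I+W)^{-1}$ and $\|(I+W)^{-1}\|\le1$.

(b) By Helly's theorem a subsequence of the measures $\mu_k$ converges vaguely to some $\mu$, and then the functions \eqref{cayley} converge. Every limit point of $\mu_k(\R)$ is at least $\mu(\R)$. It equals $\mu(\R)$ if the traces agree.

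(c) Push $\mu$ forward by step functions which take finitely many values and converge pointwise to the identity. The resulting functions \eqref{cayley} converge to $P$ and have the same $K$. They are rational, unitary on $\R$ and equal to $I$ at infinity, so they are finite products \cite{Pot}. Small horizontal shifts make the zeros distinct and do not change $m=2\sum\im w_j$.

(d) Write $F(iy)=H_y\Omega_y$ with $H_y\ge0$ and $\Omega_y$ unitary. Each eigenvalue of $H_y$ lies between $|\det F(iy)|$ and $1$, so $\tr(I-H_y)\le C/y$. Choose $y_k\to\infty$ with $\Omega_{y_k}\to\Omega$. The function $h_k=\re\tr(I-F\Omega_{y_k}^\dagger)$ is harmonic and nonnegative. Hence $yh_k(iy)$ is nondecreasing, and it is at most $C$ for $y\le y_k$. Thus $G=I-F\Omega^\dagger$ satisfies $G+G^\dagger\ge0$ and $y\re\tr G(iy)\le C$. By the Herglotz representation, $G$ is a constant plus the Cauchy transform of a finite measure. The constant vanishes because $G(iy_k)\to0$.
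\end{proof}

Call a finite positive measure $\nu$ on $\CC^+\cup\R$ \emph{admissible} if its restriction to $\CC^+$ is a finite or countable sum $\sum_j2\im\zeta_j\,\delta_{\zeta_j}$. Repetitions are allowed. We write $|\nu|$ for its total weight. Vague convergence is tested on continuous functions with compact support in $\CC^+\cup\R$.

\begin{lem}\label{lem:scalar}
The formula
\begin{equation}\label{canon}
\Theta(\zeta)=\prod_j\beta_{\zeta_j}(\zeta)\,\exp\Bigl(-i\int_\R\frac{d\nu(\lambda)}{\zeta-\lambda}\Bigr)
\end{equation}
gives a bijection between the functions $\Theta\in\cS^1$ and the admissible measures $\nu=\nu[\Theta]$. It turns products into sums, and $m(\Theta)=|\nu|$. If $m(\Theta_k)$ is bounded, then $\Theta_k\to\Theta$ if and only if $\nu[\Theta_k]\to\nu[\Theta]$ vaguely. The absolutely continuous part of $\nu$ on $\R$ has density $-\frac1\pi\log|\Theta(\lambda)|$, and
\begin{equation}\label{logint}
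\int_\R-\log|\Theta(\lambda+iy)|\,d\lambda\le\pi m(\Theta),\qquad y>0 .
\end{equation}
\end{lem}

\begin{proof}
The product converges because $|\beta_w(\zeta)-1|\le2\im w/\im\zeta$. If $|\nu|\le m$, then $\nu$ is carried by the strip $\Sigma=\{0\le\im w\le m/2\}$. For $\im\zeta>m/2$, Eq. \eqref{canon} reads
\begin{equation}\label{kappa}
\Theta(\zeta)=\exp\int_\Sigma\kappa(\zeta,w)\,d\nu(w),\qquad
\kappa(\zeta,w)=-\frac i2\int_{-1}^1\frac{du}{\zeta-\re w-iu\im w}.
\end{equation}
Hence $\Theta\in\cS^1$ and $m(\Theta)=|\nu|$. The zeros of $\Theta$ and Stieltjes inversion determine $\nu$.

A vague limit of admissible measures of bounded weight is admissible. The corresponding functions converge, since $\kappa(\zeta,\cdot)$ is continuous on $\Sigma$ and vanishes at infinity. Together with Helly's theorem and Lemma \ref{lem:schur}(c), this proves surjectivity and the statement on convergence. The density is given by Fatou's theorem. Eq. \eqref{logint} follows from \eqref{canon} and $\int-\log|\beta_w(\lambda+iy)|\,d\lambda=2\pi\min(y,\im w)$.
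\end{proof}

\subsection{Scattering data of a square integrable potential}

Let $Q_0\in L^2$. By Lemma \ref{lem:jost} we have $a\in\cS^p$, and we obtain the trace formula
\begin{equation}\label{trace}
\|Q_0\|_2^2=2m(\det a)=2\,\bigl|\nu[\det a]\bigr| .
\end{equation}

The bounded analytic functions $\Psi_\pm(0,\cdot)$ have boundary values almost everywhere on $\R$. These values are isometries. Indeed, $\Psi_-(0,\zeta)$ and $\Psi_-(-R,\zeta)$ differ by an entire left factor which is unitary on $\R$. The Poisson formula and Jensen's inequality therefore give
\[
\int_\R\|\Psi_-(0,\lambda)\|_F^2\,\frac{d\lambda}{\pi(1+\lambda^2)}\ \ge\ \|\Psi_-(-R,i)\|_F^2\ \to\ p\qquad(R\to\infty).
\]
Since $\Psi_-^\dagger\Psi_-\le I_p$, we must have $\Psi_-^\dagger\Psi_-=I_p$ almost everywhere. The same argument applies to $\Psi_+$.

We define $b(\lambda)=\Psi_+(0,\lambda)^\dagger\Psi_-(0,\lambda)$. For integrable potentials, $a$ and $b$ are the blocks $S_1$ and $S_3$ of the scattering matrix in \cite{XTY}. In general $\|b\|\le1$ and
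\begin{equation}\label{jump}
\Gamma(0,\lambda)^\dagger\,\Gamma(0,\lambda)=J(\lambda):=\begin{pmatrix}I_p&b^\dagger\\ b&I_q\end{pmatrix},
\qquad |\det a|^2=\det(I-b^\dagger b).
\end{equation}
The quantity \eqref{cost} is finite exactly when $b\in L^1$. In that case we set
\begin{equation}\label{nuQ}
\nu_{Q_0}=\nu[\det a]+\frac1\pi\log\det(I+|b|)\,d\lambda,\qquad\text{so that}\quad \cM(Q_0)=2|\nu_{Q_0}| .
\end{equation}
Let $\zeta_j$ be the zeros of $\det a$, and let $\nu_{\rm s}$ be the singular part of $\nu[\det a]$ on $\R$. By \eqref{jump},
\begin{equation}\label{nuQ2}
\nu_{Q_0}=\sum_j2\im\zeta_j\,\delta_{\zeta_j}+\nu_{\rm s}+\frac1\pi\tr\artanh|b(\lambda)|\,d\lambda .
\end{equation}

The next proof expands $\log\det a$ on the imaginary axis, as is done for scalar equations in \cite{KT2,KVZ}.

\begin{lem}\label{lem:Hs}
If $s>1/2$, then $\cM$ is bounded on bounded subsets of $H^s(\R)$.
\end{lem}

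\begin{proof}
We may assume $s\le1$. Write $Q=Q_0$ and take $\zeta=iy$ with $y\ge y_0:=1+\|Q\|_2^2$. By \eqref{fg}, $f$ is invertible, and $\rho=gf^{-1}$ satisfies $\|\rho\|_4\le\|Q\|_4/y$. Also
\[
(\partial_x+2y)\rho=-Q^\dagger-\rho Q\rho,\qquad (\log\det f)_x=\tr Q\rho .
\]
By the inequalities of Young and H\"older, the term $\rho Q\rho$ contributes at most $\|Q\|_4^4/(2y^3)$ to $\int\tr Q\rho$. With the unitary Fourier transform $\hat Q$ we get
\[
\begin{aligned}
-y\log|\det a(iy)|&=\frac12\int\frac{4y^2}{4y^2+\xi^2}\|\hat Q(\xi)\|_F^2\,d\xi+O(y^{-2})\\
&=\bigl|\nu[\det a]\bigr|+O(y^{-2s}).
\end{aligned}
\]
By \eqref{kappa}, the left side is the integral against $\nu[\det a]$ of
\[
-y\re\kappa(iy,w)=\frac12\int_{-1}^1\frac{y\,(y-u\im w)}{(y-u\im w)^2+(\re w)^2}\,du .
\]
This is at most $1+O(y^{-2})$ on $\Sigma$, and at most $1/2$ where $|\re w|\ge y$. Therefore $\nu[\det a]\{|\re w|\ge y\}=O(y^{-2s})$. By \eqref{jump} we have $\nu[\det a]\ge\frac1{2\pi}\|b\|_F^2\,d\lambda$. The Cauchy-Schwarz inequality gives $\int_{y\le|\lambda|\le2y}\|b\|_F\,d\lambda=O(y^{1/2-s})$. Now sum over $y=2^ky_0$, and use $\|b\|\le1$ for $|\lambda|\le y_0$. All constants are uniform on bounded subsets of $H^s$.
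\end{proof}

\section{Riemann-Hilbert problem}

The functions $\Gamma^+(\zeta)=\Gamma(0,\zeta)$ and $\Gamma^-(\zeta)=\Gamma(0,\zeta^*)^\dagger$ are analytic in $\CC^+$ and $\CC^-$. They tend to $I$ along the imaginary axis, and $\Gamma^-\Gamma^+=J$ on $\R$ by \eqref{jump}. This is the RH problem of \cite{XTY} at $x=t=0$, now for any $Q_0\in L^2$.

On the real line $\|\Gamma^+\|^2=1+\|b\|$. So $\Gamma^+$ is a contraction only in the reflectionless case. A block diagonal right factor does not affect Eq. \eqref{ode}, and it can restore this property. We call $P\in\cS^n$ a \emph{contractive normalization} of $Q_0$ if
\begin{equation}\label{norm}
P=\Gamma^+D,\qquad D=\diag(d_1,d_2),\qquad d_1\in\cS^p,\quad d_2\in\cS^q .
\end{equation}

\begin{thm}\label{thm:RH}
A potential $Q_0\in L^2$ has a contractive normalization if and only if $b\in L^1$. In that case, the measures $\nu[\det P]$ of its contractive normalizations are exactly the admissible measures $\nu\ge\nu_{Q_0}$.
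\end{thm}

\begin{proof}
Let $P=\Gamma^+D$ be a contractive normalization. At almost every real point we have $\|D^\dagger J^{1/2}\|=\|\Gamma^+D\|\le1$. Let $e_1,\dots,e_n$ be an orthonormal basis with $Je_k=(1+\gamma_k)e_k$. The nonzero $\gamma_k$ are the nonzero singular values of $b$, each taken with both signs. Since $\sigma J\sigma=2I-J$, the vector $\sigma e_k$ is an eigenvector of $J$ with eigenvalue $1-\gamma_k$. Since $D$ commutes with $\sigma$, we have $\|D^\dagger\sigma e_k\|=\|D^\dagger e_k\|$. Testing the norm bound on $e_k$ and on $\sigma e_k$ gives
\[
(1+|\gamma_k|)\,\|D^\dagger e_k\|^2\le1 .
\]
By Hadamard's inequality,
\begin{equation}\label{hadamard}
|\det D|\le\prod_{k=1}^n\|D^\dagger e_k\|\le\prod_{k=1}^n(1+|\gamma_k|)^{-1/2}=\frac1{\det(I+|b|)} .
\end{equation}
Lemma \ref{lem:scalar} now gives $\nu[\det D]\ge\frac1\pi\log\det(I+|b|)\,d\lambda$. Hence $b\in L^1$, and $\nu[\det P]=\nu[\det a]+\nu[\det D]\ge\nu_{Q_0}$.

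Conversely, let $b\in L^1$. We use the spectral factorization theorem \cite{WM}. It states that a positive definite matrix function on $\R$ which is bounded and has a bounded inverse equals $dd^\dagger$ almost everywhere, where $d$ and $d^{-1}$ are bounded and analytic in $\CC^+$. The factor $d$ is unique up to a constant unitary right factor. Choose $d_1$ and $d_2$ in this way with
\[
d_1d_1^\dagger=(I_p+|b|)^{-1},\qquad d_2d_2^\dagger=(I_q+|b^\dagger|)^{-1}.
\]
Both are contractions. The bounded harmonic function $\log|\det d_j|$ is the Poisson integral of $-\frac12\log\det(I+|b|)\in L^1$, so it is $O(1/y)$ at $iy$. By Lemma \ref{lem:schur}(d) there is a unique choice of the unitary factors for which $D=\diag(d_1,d_2)\in\cS^n$. Then
\begin{equation}\label{nuD}
\nu[\det D]=\frac1\pi\log\det(I+|b|)\,d\lambda .
\end{equation}

Put $P_{Q_0}=\Gamma^+D$. On $\R$ we have $(DD^\dagger)^{-1}=I+|J-I|\ge J$, so $D^\dagger JD\le I$. Thus the bounded analytic function $P_{Q_0}$ is a contraction. Its determinant lies in $\cS^1$, and $P_{Q_0}(iy)\to I$. Lemma \ref{lem:schur}(d) gives $P_{Q_0}\in\cS^n$, and $\nu[\det P_{Q_0}]=\nu_{Q_0}$.

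Finally, if $\nu\ge\nu_{Q_0}$ is admissible, then $\nu-\nu_{Q_0}=\nu[\Theta]$ for some $\Theta\in\cS^1$. The function $P_{Q_0}\diag(\Theta,1,\dots,1)$ is a contractive normalization with measure $\nu$.
\end{proof}

\section{Time evolution of the scattering data}

We first recall the standard facts about \eqref{formula}; see \cite{ZS,TU,XTY}. The function
\begin{equation}\label{dress}
P^{x,t}(\zeta)=I-\sum_{k,j=1}^N\frac{(M^{-1})_{kj}\,\vartheta_k\vartheta_j^\dagger}{\zeta-\zeta_j^*}
\end{equation}
is the unique finite product with zeros $\zeta_1,\dots,\zeta_N$ and $\ker P^{x,t}(\zeta_j)=\CC\vartheta_j$. It can be built by inserting the zeros in any order, each new factor being placed on the left. Every finite product with distinct zeros has the form $P=P^{0,0}$. Formula \eqref{formula} reads $Q=2K(P^{x,t})_{12}$. This is a smooth solution of \eqref{mmkdv} with values in the Schwartz class, and $P^{x,t}e^{-i\theta\sigma}$ solves \eqref{lax}. Therefore
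\begin{equation}\label{T}
T=P^{x,t}e^{-i\theta\sigma}P^{-1}
\end{equation}
is the solution of \eqref{lax} which equals $I$ at $x=t=0$. In particular it is entire in $\zeta$ and unitary for real $\zeta$.

We extend this evolution to all of $\cS^n$. Call a matrix function $F$ \emph{tame} if it is bounded and analytic in $\CC^+$, $F(iy)\to I$, and $\det F\in\cS^1$. The functions $\Gamma(x,\cdot)$ and the elements of $\cS^n$ are tame.

\begin{lem}\label{lem:liou}
\begin{enumerate}[(a)]
\item Let $G$ be entire and unitary on $\R$. Suppose that $\|G^{\pm1}\|\le e^{\varphi}/|\Theta|$ in $\CC^+$, where $\Theta\in\cS^1$ and $\varphi$ is continuous on $\CC$ with $\varphi(\zeta^*)=\varphi(\zeta)$. Then
\[
\log\|G(\zeta)\|\le2m(\Theta)+\max_{|w-\zeta|\le1}\varphi(w),\qquad \zeta\in\CC .
\]
\item Let $X$ be a matrix function on $\CC^+$. There is at most one entire $T$, unitary on $\R$, such that $TXD$ is tame for some $D\in\cS^n$.
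\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $G(\zeta^*)^\dagger=G(\zeta)^{-1}$. Hence $\log\|G(\lambda+iy)\|\le\varphi-\log|\Theta(\lambda+i|y|)|$ for $y\ne0$. The left side is subharmonic. Average it over the unit disc centered at $\zeta$ and use \eqref{logint}.

(b) Let $F_j=T_jXD_j$ be tame for $j=1,2$. Then $G=T_2T_1^{-1}=F_2D_2^{-1}D_1F_1^{-1}$. By Cramer's rule, (a) applies with a constant $\varphi$ and $\Theta=\det(F_1F_2D_1D_2)$. So $G$ is constant by Liouville's theorem, and $G(iy)\to I$.
\end{proof}

\begin{thm}\label{thm:flow}
For every $P\in\cS^n$ and $(x,t)\in\R^2$ there is a unique entire $T$, unitary on $\R$, such that $P^{x,t}:=TPe^{i\theta\sigma}\in\cS^n$. One has $\det P^{x,t}=\det P$. The function $Q_P(x,t):=2K(P^{x,t})_{12}$ has the following properties.
\begin{enumerate}[(a)]
\item It is continuous, $\|Q_P(x,t)\|\le m(P)$ and $\|Q_P(\cdot,t)\|_2^2\le2m(P)$. The function $P^{x,t}$ solves \eqref{ode} with this potential, and $P^{0,t}$ is a contractive normalization of $Q_P(\cdot,t)$.
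\item If $P_k\to P$ and $m(P_k)$ is bounded, then $Q_{P_k}(\cdot,t)\to Q_P(\cdot,t)$ weakly in $L^2$ for every $t$. If $m(P_k)\to m(P)$, the convergence is also locally uniform on $\R^2$.
\item $\partial_xQ_P\in L^2_{\rm loc}(\R^2)$, and $Q_P$ solves \eqref{mmkdv} in the sense of distributions.
\end{enumerate}
\end{thm}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:liou}(b). Suppose that $P_k\to P$ with $m(P_k)$ bounded, and that $(x_k,t_k)\to(x,t)$. Suppose also that the required $T_k$ exists for $P_k$ at $(x_k,t_k)$, with $\det P_k^{x_k,t_k}=\det P_k$. A contraction $Y$ satisfies $\|Y^{-1}\|\le1/|\det Y|$. So \eqref{T} gives
\[
\|T_k^{\pm1}\|\le \exp\bigl|\im(\zeta x_k+4\zeta^3t_k)\bigr|\,\big/\,|\det P_k|\qquad\text{in }\CC^+ .
\]
By Lemma \ref{lem:liou}(a), the $T_k$ are locally bounded on $\CC$, uniformly in $k$. By Montel's theorem and Lemma \ref{lem:schur}(b), a subsequence of $(T_k,P_k^{x_k,t_k})$ converges. The limit has the properties required of $(T,P^{x,t})$. By uniqueness the whole sequence converges.

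We apply this first to the products of Lemma \ref{lem:schur}(c). This proves existence and the determinant identity for every $P$. Applied again, it shows that $P^{x,t}$ is jointly continuous in $(P,x,t)$ as long as $m(P)$ stays bounded. Since $m(P^{x,t})=m(P)$, Lemma \ref{lem:schur}(b) gives the continuity of $Q_P$ and the second claim in (b).

(a) The pointwise bound holds because $2\|K_{12}\|\le\tr K$ for $K\ge0$. Suppose we know that $Q_P(\cdot,t)\in L^2$ and that $P^{x,t}$ solves \eqref{ode}. Then $P^{x,t}=\Gamma D$ by Lemma \ref{lem:jost}, and the blocks of $D$ are limits of diagonal blocks of $P^{x,t}$. So $D$ is analytic and contractive, with $\|I-D\|\le m(P)/\im\zeta$. Thus $P^{0,t}$ is a contractive normalization, and \eqref{trace} gives $\|Q_P(\cdot,t)\|_2^2\le2m(P)$. This proves (a) for finite products with distinct zeros. For general $P$, use Lemma \ref{lem:schur}(c) and pass to the limit in the mass bound and in the integrated form of \eqref{ode}. The argument just given then applies to $P$.

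(b) The sequence $Q_{P_k}(\cdot,t)$ is bounded in $L^2$. Let $\tilde Q$ be a weak limit point. Since $P_k^{x,t}(\zeta)\to P^{x,t}(\zeta)$ locally uniformly in $x$, the function $P^{x,t}$ also solves \eqref{ode} with the potential $\tilde Q$. Taking $\zeta$ with $\det P(\zeta)\ne0$, we find $\tilde Q=Q_P(\cdot,t)$.

(c) Let $\phi=\tanh x$. The solutions \eqref{formula} satisfy Kato's identity
\[
\frac d{dt}\int\phi\|Q\|_F^2\,dx+3\int\phi'\|Q_x\|_F^2\,dx
=\int\bigl(\phi'''\|Q\|_F^2+3\phi'\tr(Q^\dagger Q)^2\bigr)dx,
\]
which follows from \eqref{mmkdv} by integration by parts. Take $P_k\to P$ as in Lemma \ref{lem:schur}(c). By this identity and (a), $\partial_xQ_{P_k}$ is bounded in $L^2_{\rm loc}(\R^2)$. Since $Q_{P_k}\to Q_P$ locally uniformly, we can pass to the limit in \eqref{mmkdv}.
\end{proof}

\begin{thm}\label{thm:cauchy}
Let $Q_0\in L^2$ and $\cM(Q_0)<\infty$. All contractive normalizations $P$ of $Q_0$ give the same function $Q=Q_P$, and $Q(\cdot,0)=Q_0$. We call $Q$ the solution with data $Q_0$. Moreover:
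\begin{enumerate}[(a)]
\item $Q\in C(\R;L^2)$, and its mass is constant.
\item Any solution of \eqref{mmkdv} with data $Q_0$ which is continuous in $t$ with values in $H^3$ coincides with $Q$.
\item If $Q_{0,k}\to Q_0$ weakly in $L^2$ and $\cM(Q_{0,k})$ is bounded, then the solutions converge weakly in $L^2$ for every $t$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $X=\Gamma^+e^{i\theta\sigma}$. For $P=\Gamma^+D$ we have $P^{x,t}=TXD$, because $D$ commutes with $\sigma$. By Lemma \ref{lem:liou}(b), $T$ does not depend on $P$. It determines $Q_P$ through $T_x=(-i\zeta\sigma+U)T$. Let $T_0(x)$ be the solution of the first equation in \eqref{lax} with potential $Q_0$ and $T_0(0)=I$. At $t=0$ the function $T_0X=\Gamma(x,\cdot)$ is tame. Hence $T=T_0$ at $t=0$, and $Q_P(\cdot,0)=Q_0$.

(a) Take $P=P_{Q_0}=\Gamma^+D$, and write $P^{0,t}=\Gamma_t^+D_t$ as in \eqref{norm}. On $\R$ we have $(P^{0,t})^\dagger P^{0,t}=e^{-i\theta\sigma}P^\dagger Pe^{i\theta\sigma}$. By \eqref{jump}, the diagonal blocks of this identity say that $D_t^\dagger D_t=D^\dagger D$. So $\nu[\det D_t]$ has the absolutely continuous part \eqref{nuD}, and $m(D_t)\ge m(D)$. Since $m(P^{0,t})=m(P)$, Eq. \eqref{trace} gives $\|Q(\cdot,t)\|_2\le\|Q_0\|_2$.

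Uniqueness in Theorem \ref{thm:flow} implies $(P^{x,t})^{x',t'}=P^{x+x',t+t'}$. We may therefore start from time $t$ and obtain the opposite inequality. The solution is weakly continuous in $L^2$ by Theorem \ref{thm:flow}(a). Its norm is constant, so it is strongly continuous.

(b) Let $\tilde T$ solve \eqref{lax} for the given solution, with $\tilde T=I$ at the origin. Then $F=\tilde TX$ solves \eqref{ode} and $F_t=-4i\zeta^3[\sigma,F]+VF$, and $F=\Gamma$ at $t=0$. As $|x|\to\infty$ we have $V\to0$, locally uniformly in $t$. Hence the first $p$ columns of $F$ keep their limit at $-\infty$ for all $t$, and the last $q$ columns keep their limit at $+\infty$. So $F$ is the function $\Gamma$ of the potential at time $t$, and it is tame. Lemma \ref{lem:liou}(b) gives $\tilde T=T$.

(c) The functions $P_{Q_{0,k}}$ lie in a compact set. By Theorem \ref{thm:flow}, each limit point is a contractive normalization of $Q_0$. Now use Theorem \ref{thm:flow}(b).
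\end{proof}

By Lemma \ref{lem:Hs} and parts (b) and (c), for $H^s$ data with $s>1/2$ our solution agrees with any solution defined as an $H^s$ limit of smooth solutions.

\section{Limits of the exact solutions of the mmKdV equation}

Let $P=P^{0,0}$ be the function \eqref{dress} of a multi-soliton $Q$, and write $P=\Gamma^+D$. If $\det D(\zeta_j)=0$, then $\ker P(\zeta_j)=\CC\vartheta_{j,0}$ contains a nonzero vector with one vanishing block. This is excluded. Since $\nu[\det D]\le\nu[\det P]$, we get $\nu[\det D]=0$ and $D=I$. Hence multi-solitons have $b=0$ and
\begin{equation}\label{solmass}
\|Q(\cdot,t)\|_2^2=2m(P)=4\sum_{j=1}^N\im\zeta_j .
\end{equation}
Formula \eqref{dress} is continuous in the vectors $\vartheta_{j,0}$. So every finite product with distinct zeros is a limit of functions of multi-solitons with the same zeros.

\subsection{Prescribed eigenvalues}

Let $Z_k\subset\CC^+$ be finite sets, and suppose that
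\begin{equation}\label{Zk}
\nu_k:=\sum_{\zeta\in Z_k}2\im\zeta\,\delta_\zeta\ \to\ \nu\quad\text{vaguely},\qquad |\nu_k|\le m .
\end{equation}
By \eqref{solmass}, every sequence of multi-solitons of bounded mass has a subsequence with this property.

\begin{lem}\label{lem:lift}
Let $P\in\cS^n$ and $\nu[\det P]=\nu$. There are finite products $P_k\to P$ whose zeros are exactly the points of $Z_k$, each taken once.
\end{lem}

\begin{proof}
Let $\ell$ be the segment $i[m+1,m+2]$, and let $\|\cdot\|_\ell$ be the supremum norm on it. For $\zeta\in\ell$ and $w,w'\in\Sigma$, the kernel in \eqref{kappa} satisfies
\[
\re\kappa\le0,\qquad |\kappa|\le\min(1,|\re w|^{-1}),\qquad |\kappa(\zeta,w)-\kappa(\zeta,w')|\le|w-w'| .
\]
We shall also use that $|e^z-e^{z'}|\le|z-z'|$ in the left half-plane.

Fix $\varepsilon>0$. Choose $L>1/\varepsilon$ and $0<\delta<\varepsilon$ with $\nu\{0<\im w\le\delta\}<\varepsilon$. Cut the rectangle $\{|\re w|<L,\ 0\le\im w<\delta\}$ by vertical lines into finitely many cells $\Delta$ of width less than $\varepsilon$. We choose these lines, and the lines $\re w=\pm L$ and $\im w=\delta$, to have $\nu$-measure zero. The set $E=\{|\re w|<L,\ \im w\ge\delta\}$ contains a finite number $n_0$ of zeros of $\det P$, counted with multiplicity. For large $k$ it contains exactly $n_0$ points of $Z_k$, and they converge to these zeros.

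By Lemmas \ref{lem:schur}(c) and \ref{lem:scalar} there is a finite product $P'$ of the form \eqref{BP}, with measure $\nu'=\nu[\det P']$, such that
\[
|\nu'|\le m,\qquad \|P'-P\|_\ell<\varepsilon,\qquad \sum_\Delta|\nu'(\Delta)-\nu(\Delta)|<\varepsilon .
\]
We can also require that exactly $n_0$ of its zeros $w_j$ lie in $E$, at total distance less than $\varepsilon$ from the zeros of $\det P$ there.

We assign disjoint subsets $Z_{k,j}\subset Z_k$ to the zeros $w_j$. Write $B_{k,j}=\prod_{w\in Z_{k,j}}\beta_w$ and $e_{k,j}=\|B_{k,j}-\beta_{w_j}\|_\ell$. There are three cases.

\emph{Case 1: $|\re w_j|\ge L$.} Take $Z_{k,j}$ empty. Then $e_{k,j}\le2\varepsilon\im w_j$, and these errors add up to at most $m\varepsilon$.

\emph{Case 2: $w_j\in E$.} Let $Z_{k,j}$ consist of the matching point of $Z_k\cap E$. Since $\|\beta_w-\beta_{w'}\|_\ell\le(2+m)|w-w'|$, these errors add up to at most $(2+m)\varepsilon+o(1)$.

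\emph{Case 3: $w_j$ lies in a cell $\Delta$.} Let $\delta_k\to0$ so slowly that $\nu_k(\Delta\cap\{\im w<\delta_k\})\to\nu(\Delta\cap\R)$. The atoms of $\nu_k$ in this set have weights below $2\delta_k$. So they can be divided among the zeros $w_j\in\Delta$ in such a way that
\[
\nu_k(Z_{k,j})\to2\im w_j\,\frac{\nu(\Delta\cap\R)}{\nu'(\Delta)} .
\]
The cell has diameter less than $2\varepsilon$. Hence $e_{k,j}\le2\varepsilon\,\nu_k(Z_{k,j})+|\nu_k(Z_{k,j})-2\im w_j|$. Over all cells these errors add up to at most
\[
2m\varepsilon+\sum_\Delta|\nu(\Delta\cap\R)-\nu'(\Delta)|+o(1)\le(2m+2)\varepsilon+o(1).
\]

Let $Z_{k,0}$ be the set of unassigned points, and let $B_{k,0}$ be its Blaschke product. Those of them which lie in cells have total weight at most $2\varepsilon+o(1)$. The others have $|\re w|\ge L$. Thus $\|B_{k,0}-1\|_\ell\le(m+2)\varepsilon+o(1)$. With any rank one projector $\Pi_0$, set
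\[
P_k=\prod_{j\ge0}\bigl(I+(B_{k,j}-1)\Pi_j\bigr),
\]
keeping the order of the factors of $P'$. This is a finite product with zero set $Z_k$. All its factors are contractions, so
\[
\limsup_{k\to\infty}\|P_k-P\|_\ell\le(5m+7)\varepsilon .
\]
A diagonal choice gives convergence on $\ell$, and Vitali's theorem gives convergence on $\CC^+$.
\end{proof}

\begin{thm}\label{thm:limits}
Assume \eqref{Zk}, and let $Q_0\in L^2$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item There are multi-solitons $Q_k$ with eigenvalue sets $Z_k$ such that $Q_k(\cdot,0)\to Q_0$ weakly in $L^2$.
\item The same holds along a subsequence.
\item $b\in L^1$ and $\nu_{Q_0}\le\nu$.
\end{enumerate}
Along any sequence as in (i) or (ii), $Q_k(\cdot,t)\to Q(\cdot,t)$ weakly for every $t$, where $Q$ is the solution with data $Q_0$. If $|\nu_k|\to|\nu|$, the convergence is locally uniform on $\R^2$.
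\end{thm}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $P_k$ be the function \eqref{dress} of $Q_k$ at the origin. These functions lie in a compact set. Let $P$ be any limit point along the subsequence. Then $\nu[\det P]=\nu$ by Lemma \ref{lem:scalar}. By Theorem \ref{thm:flow}, $Q_P(\cdot,0)=Q_0$ and $P$ is a contractive normalization of $Q_0$. Theorem \ref{thm:RH} gives (iii). By Theorem \ref{thm:cauchy} we have $Q_P=Q$ for every such $P$. The statements on convergence therefore follow from Theorem \ref{thm:flow}(b).

Assume (iii). Theorem \ref{thm:RH} gives a contractive normalization $P$ of $Q_0$ with $\nu[\det P]=\nu$. Take $P_k\to P$ from Lemma \ref{lem:lift}. After a small change of the vectors $\vartheta_{j,0}$, they are the functions of multi-solitons. Theorems \ref{thm:flow}(b) and \ref{thm:cauchy} give (i).
\end{proof}

\subsection{The least mass}

\begin{thm}\label{thm:mass}
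Let $Q_0\in L^2$.
\begin{enumerate}[(a)]
\item If multi-solitons satisfy $Q_k(\cdot,0)\to Q_0$ weakly in $L^2$, then $\liminf\|Q_k\|_2^2\ge\cM(Q_0)$.
\item If $\cM(Q_0)<\infty$, there are multi-solitons $Q_k$ of mass exactly $\cM(Q_0)$ which converge locally uniformly on $\R^2$ to the solution $Q$ with data $Q_0$. For every $t$,
\begin{equation}\label{defect}
\lim_{k\to\infty}\|Q_k(\cdot,t)-Q(\cdot,t)\|_2^2=\frac2\pi\int_\R\log\det(I+|b|)\,d\lambda .
\end{equation}
\item At $t=0$, the weak closure of the multi-solitons of mass at most $M_0$ is $\{\cM\le M_0\}$. The closure of all multi-solitons in the norm of $L^2$ is $\{b=0\}$.
\item Part (b) applies to every $Q_0\in H^s$ with $s>1/2$. There are potentials in $H^{1/2}$ which are not weak limits of any sequence of multi-solitons.
\end{enumerate}
\end{thm}

\begin{proof}
(a) A weakly convergent sequence has bounded mass. Pass to a subsequence which realizes the lower limit and satisfies \eqref{Zk}. By \eqref{solmass} and Theorem \ref{thm:limits},
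\[
\lim\|Q_k\|_2^2=2\lim|\nu_k|\ge2|\nu|\ge2|\nu_{Q_0}|=\cM(Q_0).
\]

(b) By Lemma \ref{lem:schur}(c), $P_{Q_0}$ is a limit of functions $P_k$ of multi-solitons with $m(P_k)=\cM(Q_0)/2$. Theorem \ref{thm:flow}(b) gives locally uniform and weak convergence. Hence the limit in \eqref{defect} equals $\cM(Q_0)-\|Q(\cdot,t)\|_2^2$. Now use the conservation of mass.

(c) The weak topology is metrizable on bounded sets, so the first claim follows from (a) and (b). If the convergence in (a) is strong, then $\cM(Q_0)\le\|Q_0\|_2^2$, and so $b=0$. The converse follows from \eqref{defect}.

(d) The first claim is Lemma \ref{lem:Hs}. A potential with $\cM<\infty$ is bounded by Theorem \ref{thm:flow}(a), while $H^{1/2}$ contains unbounded functions.
\end{proof}

\subsection{The number of solitons}

\begin{thm}\label{thm:rate}
Let $0<\cM(Q_0)=2m<\infty$, and let $Q$ be the solution with data $Q_0$. Put $\tau(L)=\nu_{Q_0}\{|\re w|\ge L\}$. For every $L\ge m$ and every integer $r\ge1$ there is a multi-soliton $\tilde Q$, with at most $nr$ eigenvalues and mass at most $\cM(Q_0)$, such that
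\begin{equation}\label{rate}
\|Q(x,t)-\tilde Q(x,t)\|\le\tau(L)+30\,m\,e^{-r}\qquad\text{if}\quad 10L|x|+1000L^3|t|\le r .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: removing the distant eigenvalues.} Take the products $P_k$ from the proof of Theorem \ref{thm:mass}(b). Then $Q_{P_k}\to Q$ uniformly on the region in \eqref{rate}. The measures $\nu[\det P_k]$ converge vaguely to $\nu_{Q_0}$ and have the same total weight. Hence
\[
\limsup_{k\to\infty}\nu[\det P_k]\{|\re w|\ge L\}\le\tau(L).
\]
Delete from the data of $P_k$ all pairs $(\zeta_j,\vartheta_{j,0})$ with $|\re\zeta_j|\ge L$, and call the new product $P$. Then $P_k^{x,t}=YP^{x,t}$, where $Y$ is a finite product with the deleted zeros. Since $K$ is additive, $\|Q_{P_k}-Q_P\|\le m(Y)$ everywhere. We fix $k$ so large that $\|Q-Q_P\|\le\tau(L)+me^{-r}$ on the region.

\emph{Step 2: Gauss quadrature.} We have $m(P)\le m\le L$. For real $|\lambda|>3L/2$,
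\[
\|P(\lambda)-I\|\le\sum_j\frac{2\im\zeta_j}{|\lambda-\zeta_j^*|}<2 .
\]
So $I+P(\lambda)$ is invertible there. Since $P$ is unitary on $\R$, its measure $\mu$ in \eqref{cayley} is supported in $[-3L/2,3L/2]$.

Let $\mathcal H\subset L^2(\mu)$ be the space of $\CC^n$-valued polynomials of degree less than $r$. Let $A$ be the compression to $\mathcal H$ of multiplication by $\lambda$, and let $F:\CC^n\to\mathcal H$ send a vector to the constant polynomial. Then $\|A\|\le3L/2$, $\|FF^\dagger\|\le m$, and
\[
F^\dagger A^jF=\int\lambda^j\,d\mu,\qquad 0\le j\le2r-1 .
\]
Put $\tilde W=\frac i2F^\dagger(\zeta-A)^{-1}F$ and $\tilde P=(I-\tilde W)(I+\tilde W)^{-1}$. This is a finite product with $m(\tilde P)=m(P)$ and
\[
\det\tilde P=\frac{\det(\zeta-A-\frac i2FF^\dagger)}{\det(\zeta-A+\frac i2FF^\dagger)} .
\]
It has at most $nr$ zeros. The zeros of both $P$ and $\tilde P$ lie in $|w|\le2L$. On the circle $|\zeta|=5L$ we have $\|W\|,\|\tilde W\|\le1/7$. The equality of the moments gives $\|W-\tilde W\|\le\frac{2m}{7L}(3/10)^{2r}$ there. Since $P=2(I+W)^{-1}-I$,
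\begin{equation}\label{PP}
\|P-\tilde P\|\le\frac mL\,e^{-2r},\qquad |\zeta|=5L .
\end{equation}

\emph{Step 3: comparing the solutions.} The function $\tilde P^{x,t}$ is a finite product with the same zeros as $\tilde P$. For multiple zeros this follows by continuity from the case of distinct zeros. On the circle, each of $P$, $\tilde P$, $P^{x,t}$, $\tilde P^{x,t}$ and their inverses has norm at most $\prod_j(1+\frac{2\im w_j}{3L})\le e^{1/3}$. By \eqref{T},
\[
\tilde P^{x,t}(P^{x,t})^{-1}=\tilde TT^{-1}
+\tilde P^{x,t}e^{-i\theta\sigma}\tilde P^{-1}(\tilde P-P)\,e^{i\theta\sigma}(P^{x,t})^{-1}.
\]
The left side is analytic for $|\zeta|>2L$. Its coefficient of $1/\zeta$ at infinity is $-i\bigl(K(\tilde P^{x,t})-K(P^{x,t})\bigr)$. The first term on the right is entire. On the circle we have $2|\theta|\le10L|x|+1000L^3|t|\le r$. Integrating over the circle and using \eqref{PP}, we obtain
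\[
\|Q_{\tilde P}-Q_P\|\le2\cdot5L\cdot e\cdot e^{r}\cdot\frac mL\,e^{-2r}<28\,me^{-r}.
\]
Finally, small horizontal shifts of the zeros and small changes of the vectors turn $\tilde P$ into the function of a multi-soliton $\tilde Q$. By Theorem \ref{thm:flow}(b) we can achieve $\|\tilde Q-Q_{\tilde P}\|\le me^{-r}$ on the region.
\end{proof}

\begin{thm}\label{thm:window}
Let $Q_0$ be a Schwartz function, and let $Q$ be the solution with data $Q_0$.
\begin{enumerate}[(a)]
\item Let $0<\delta<1$. There are multi-solitons $Q_N$, with at most $N$ eigenvalues and mass at most $\cM(Q_0)$, such that for every $j$
\[
\sup_{|x|+|t|\le N^{1-\delta}}\|Q(x,t)-Q_N(x,t)\|=O(N^{-j}).
\]
\item Let $Q_N$ be multi-solitons of any mass with at most $N$ eigenvalues. If $R_N/N\to\infty$ and $\int_{-R_N}^{R_N}\|Q_N(x,0)-Q_0(x)\|\,dx\to0$, then $b=0$.
\end{enumerate}
In particular, if $b\ne0$, the exponent $1-\delta$ in (a) cannot be replaced by a number greater than $1$.
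\end{thm}

\begin{proof}
(a) We may assume $Q_0\ne0$. For Schwartz potentials $b$ decays rapidly, and $a$ is continuous on $\CC^+\cup\R$ and tends to $I$ at infinity \cite{BC}. So for large $|\re w|$ only the last term of \eqref{nuQ2} is present, and $\tau(L)$ decays faster than every power of $L$. Apply Theorem \ref{thm:rate} with $r=\lfloor N/n\rfloor$ and $L=N^{\delta/4}$, for large $N$.

(b) For an integrable potential, $b$ is the lower left block of the scattering matrix
\[
S(\lambda)=\lim_{R\to\infty}e^{i\lambda R\sigma}\,T_0(R)\,T_0(-R)^{-1}e^{i\lambda R\sigma},
\]
where $T_0$ is as in the proof of Theorem \ref{thm:cauchy}. By Duhamel's formula and unitarity, two such matrices differ by at most the $L^1$ distance of the potentials. Let $R=R_N$, and let $b_N$ belong to $Q_N(\cdot,0)$ cut off to $[-R,R]$. Then $b_N\to b$ uniformly on $\R$. Let $P$ be the product of $Q_N$. By \eqref{T},
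\[
b_N=e^{-2i\lambda R}h_1+e^{2i\lambda R}h_2,\qquad
h_1=P^{R,0}_{21}\bigl(P^{-R,0}_{11}\bigr)^\dagger,\quad h_2=P^{R,0}_{22}\bigl(P^{-R,0}_{12}\bigr)^\dagger .
\]
Each factor in \eqref{BP} is unitary on $\R$ and has total variation $2\pi$ there. So $h_1$ and $h_2$ have total variation at most $4\pi N$, and they vanish at $\pm\infty$. Integration by parts gives
\[
\Bigl\|\int_{\lambda_1}^{\lambda_2}b_N\,d\lambda\Bigr\|\le\frac{4\pi N}{R_N}\to0
\]
for all $\lambda_1<\lambda_2$. Hence $b=0$.
\end{proof}

\section{Special examples}

\subsection{The eigenvalues condense on the real axis}

Let $\rho\ge0$ be continuous with compact support, and let
\[
Z_k=\Bigl\{\frac jk+\frac{i}{2k}\,\rho\Bigl(\frac jk\Bigr):\ j\in\mathbb Z,\ \rho\Bigl(\frac jk\Bigr)>0\Bigr\}.
\]
Then $\nu=\rho\,d\lambda$ and $|\nu_k|\to|\nu|$. By Theorem \ref{thm:limits} and \eqref{nuQ2}, the locally uniform limits are exactly the solutions for which $\det a$ has no zeros in $\CC^+$, $\nu_{\rm s}=0$, and
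\begin{equation}
\tr\artanh|b(\lambda)|\le\pi\rho(\lambda)\qquad\text{for almost every }\lambda .
\end{equation}
So every limit is pure radiation, and all radiation below this bound occurs. The same description holds for any $\rho\in L^1$ and any sets $Z_k$ with $\nu_k\to\rho\,d\lambda$ and $|\nu_k|\to|\nu|$. The Painlev\'e V scaling of \cite{GMM} corresponds to $p=q=1$ and a density which is constant on a segment.

\subsection{The eigenvalues coalesce}

Let the sets $Z_k$ shrink to the origin, with $2\sum_{\zeta\in Z_k}\im\zeta\to c$. Then $\nu=c\,\delta_0$. The limits at $t=0$ are exactly the $L^2$ potentials with
\begin{equation}
\det a(\zeta)=e^{-ic'/\zeta},\qquad 0\le c'\le c .
\end{equation}
They have mass $2c'$, no eigenvalues and no reflection. For $p=q=1$ this is the scaling in which the rogue waves of infinite order appear \cite{BB,BM,GMM}; see also \cite{Spec}. More generally, all limits have $b=0$ whenever $\nu$ has no absolutely continuous part on $\R$.

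\subsection{$Q_0$ is taken as a sech profile}

Let $Q_0=C\sech x$, where $C$ is a constant $p\times q$ matrix with singular values $A_j$. The singular value decomposition splits \eqref{ode} into scalar problems. By \cite{SY}, the singular values of $b(\lambda)$ are $|\sin\pi A_j|/\cosh\pi\lambda$. We use
\[
\int_0^\infty\log\Bigl(1+\frac{\cos\phi}{\cosh u}\Bigr)du=\frac{\pi^2}8-\frac{\phi^2}2,\qquad |\phi|\le\frac\pi2 .
\]
Both sides vanish at $\phi=\pi/2$ and have derivative $-\phi$. Let $\alpha_j$ be the fractional part of $A_j$, and take $\phi=\pi(\frac12-\alpha_j)$. Then \eqref{cost} becomes
\begin{equation}
\cM(C\sech x)=2\sum_j\bigl(A_j^2+\alpha_j(1-\alpha_j)\bigr).
\end{equation}
In each singular value, the least mass is thus the piecewise linear interpolation of the mass $2A^2$ between the integers. For example, let $p=q=1$ and $0<A<1$. The potential $A\sech x$ has mass $2A^2$, and multi-solitons converging to it need mass $2A$.

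\subsection{$Q$ has an additional symmetry}

Let $\Lambda$ be a constant block diagonal unitary matrix, and let $^*$ denote entrywise conjugation. Consider reductions of the form
\begin{equation}\label{red}
U=\Lambda U\Lambda^\dagger\qquad\text{or}\qquad U=\Lambda U^*\Lambda^\dagger .
\end{equation}
They include real potentials and the form $Q=(u_1,u_1^*,u_2,u_2^*,u_3,u_3^*)^T$ studied in \cite{XTY}.

\begin{thm}
Let $\cM(Q_0)<\infty$, and let $Q_0$ satisfy any family of relations \eqref{red}. Then there are finite products $P_k$ such that the solutions $Q_{P_k}$ satisfy the same relations, have mass at most $\cM(Q_0)$, and converge locally uniformly on $\R^2$ to the solution with data $Q_0$.
\end{thm}

\begin{proof}
The two symmetries act on $\cS^n$ by $P\mapsto\Lambda P\Lambda^\dagger$ and $P(\zeta)\mapsto\Lambda P(-\zeta^*)^*\Lambda^\dagger$. Both operations fix $e^{i\theta\sigma}$. By uniqueness in Theorem \ref{thm:flow}, an invariant $P$ gives a solution $Q_P$ which satisfies \eqref{red}. The functions $\Gamma^+$ and $D$ in the construction of $P_{Q_0}$ are unique, so $P_{Q_0}$ is invariant.

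On the measure in \eqref{cayley}, the symmetries replace $\mu(E)$ by $\Lambda\mu(E)\Lambda^\dagger$ and by $\Lambda\mu(-E)^*\Lambda^\dagger$. Use odd step functions in the proof of Lemma \ref{lem:schur}(c), and do not shift the zeros. The resulting finite products are invariant and have $m(P_k)=\cM(Q_0)/2$. Theorem \ref{thm:flow} completes the proof.
\end{proof}

The zeros of $P_k$ may now be multiple, so the $Q_{P_k}$ are solutions \eqref{formula} or confluent limits of them. Under the second symmetry the zeros are imaginary or come in pairs $\zeta_j,-\zeta_j^*$. These are the bell-type and breather-type spectra of \cite{XTY}.

\section{Conclusions}

We have determined the limits of bounded mass of the $N$-soliton formula for the focusing $p\times q$ mmKdV equation. They are the solutions whose scattering coefficient $b$ is integrable, and they include all solutions with data in $H^s$ for $s>1/2$. The measure $\nu_{Q_0}$ decides which sequences of eigenvalues can produce a given solution, and twice its total weight is the least mass needed. Both facts come from the determinant inequality \eqref{hadamard} for the jump matrix of the RH problem. For Schwartz data, $N$ solitons reproduce the solution on a region of size almost $N$. If $b\ne0$, they cannot do so on a region much larger than $N$.

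The statements about the time $t=0$ involve only the first equation of the Lax pair. They therefore apply to the focusing scalar, vector and matrix nonlinear Schr\"odinger equations as well. Limits with unbounded mass, such as soliton gases, are not covered by the classification.

\end{document}
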